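\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\tr}{{\sf T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large\bf On self-dual Gabidulin codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small
Nebe and Willems showed that the equivalence class of a Gabidulin code of
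dimension $n^2/2$ in $\F_q^{n\times n}$ contains a self-dual code exactly when
$n\equiv 2\pmod 4$ and $q\equiv 3\pmod 4$. We give a short, self-contained
proof that uses neither the automorphism group nor a description of the dual
code. As a by-product the automorphism group is obtained in a few lines.}

\section{Introduction.}

Let $k=\F_q$. A linear rank metric code, in the sense of Delsarte
\cite{Delsarte}, is a space of matrices over $k$ in which the weight of a
matrix is its rank. All codes in this note are subspaces
$\cC\leq k^{n\times n}$. Such a code is {\sf self-dual} if it equals its
orthogonal space for the non-degenerate inner product
$$(A,B):=\trace(AB^{\tr}).$$
The codes $X\cC Y$ with $X,Y\in\GL_n(k)$ are {\sf properly equivalent} to
$\cC$. If one may also transpose all matrices and apply an automorphism of $k$
to their entries, one obtains the codes {\sf equivalent} to $\cC$.

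Gabidulin codes (\cite{Delsarte}, \cite{Gabidulin}) are MRD codes, that is,
they meet the Singleton bound for the rank metric, and so is every code
equivalent to them. By the main theorem of Nebe and Willems \cite{NW}, a
self-dual code occurs in the equivalence class of a Gabidulin code in
$k^{n\times n}$ precisely when the dimension is $n^2/2$, $n\equiv2\pmod4$ and
$q\equiv3\pmod4$. Their proof derives the automorphism group of the code from
the normalizer of a Singer cycle, computes the dual code, lists the proper
equivalences between the two, and searches this list for pairs of symmetric
matrices of square determinant. Otal, \"Ozbudak and Willems \cite{OOW} treat
generalized twisted Gabidulin codes with similar tools, combined with
linearized polynomials.

Berhuy \cite[Sections 4 and 5]{Berhuy} finds the same congruences for MRD codes
in $K^n$, where $K=\F_{q^n}$, that are self-dual for the standard $K$-bilinear
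form. Expanding his codes in an orthonormal basis of a scaled trace form, he
recovers the existence part of the theorem. His non-existence result applies to
expansions in such special bases, while the theorem allows arbitrary
equivalences.

The proof given here rests on the fact that, over $K$, a Gabidulin code is
spanned by matrices of rank one. In Section \ref{GABI} we describe the codes in
the equivalence class by pairs $(u,v)$ of bases of $K/k$ and write down these
matrices. The inner product of two of them is a product of two factors, one
depending only on $u$ and the other only on $v$. So self-duality splits into one
condition on each basis (see Proposition \ref{crit}). In Section \ref{SD} one
determinant shows that the congruences are necessary, and an explicit pair of
bases shows that they are sufficient (see Theorem \ref{main}). Only linear
algebra and the basic Galois theory of finite fields are used. Section
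\ref{AUT}, which is not needed for the theorem, recovers the automorphism group
found in \cite{NW} and by Sheekey \cite{Sheekey}.

The new step is Proposition \ref{crit}. Several other ingredients are known,
and we include their proofs. Lemma \ref{span} (ii) is a form of the classical
description of linearized polynomials by Dickson matrices (see \cite{WL}). The
sums $\sum_\mu u_\mu^{1+q^r}$ that appear in our criterion were used for
decoding in \cite{JSW} and for Hermitian self-orthogonal codes in \cite{Ho}.
Lemma \ref{sdb} is a special case of a theorem of Seroussi and Lempel \cite{SL},
proved by the usual determinant argument (cf.\ \cite{JMV}). Finally, the basis
$v$ in the existence proof is the one used by Berhuy, except that we do not need
the underlying self-dual basis to be normal.

\section{Gabidulin codes and pairs of bases.}\label{GABI}

Let $K=\F_{q^n}$, of any characteristic. For $\alpha\in K$ and $i\in\Z/n\Z$ put
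$\alpha^{[i]}:=\alpha^{q^i}$ and $\Trace(\alpha):=\sum_i\alpha^{[i]}\in k$. Both
maps are applied to vectors and matrices entry by entry. Elements of $K^n$ are
columns, and $x\cdot y:=x^{\tr}y$. Let $\cB\subseteq K^n$ be the set of vectors
whose entries form a $k$-basis of $K$. The group $\GL_n(k)$ acts simply
transitively on $\cB$. The Moore matrix of $u\in\cB$ is
$$M_u:=(u,u^{[1]},\ldots,u^{[n-1]})\in K^{n\times n}.$$

\begin{lemma}\label{moore}
The matrix $M_u$ is invertible, and $\det(M_u)^{[1]}=(-1)^{n-1}\det(M_u)$.
\end{lemma}

\begin{proof}
If $\sum_{i=0}^{n-1}\lambda_iu^{[i]}=0$ with $\lambda_i\in K$, then the
polynomial $\sum_i\lambda_it^{q^i}$ vanishes on a $k$-basis of $K$, hence on all
of $K$. Its degree is less than $|K|$, so all $\lambda_i$ are zero. The second
claim holds because the Frobenius map permutes the $n$ columns cyclically.
\end{proof}

\begin{definition}
For $u,v\in\cB$ and $1\leq\ell\leq n$ the {\sf Gabidulin code}
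$\cG_\ell(u,v)\leq k^{n\times n}$ is
$$\cG_\ell(u,v):=\{\Trace(uc^{\tr})\mid
c\in\langle v,v^{[1]},\ldots,v^{[\ell-1]}\rangle_K\}.$$
\end{definition}

This is the usual definition, since the columns of $\Trace(uc^{\tr})$ are the
coordinate vectors of the entries of $c$ in the trace-dual basis of $u$. The
code $\cG_{\ell,\Gamma}$ of \cite{NW} is the case where $v=\Gamma$ is a normal
basis and $u$ is its dual basis.

\begin{lemma}\label{span}
Let $u,v\in\cB$ and $J:=\{0,\ldots,\ell-1\}\subseteq\Z/n\Z$.
\begin{itemize}
\item[\rm(i)] The codes equivalent to $\cG_\ell(u,v)$ are the codes
$\cG_\ell(u',v')$ with $u',v'\in\cB$. All of them are properly equivalent to it.
\item[\rm(ii)] The matrices $E_{i,j}:=u^{[i]}(v^{[j]})^{\tr}$ with
$i,j\in\Z/n\Z$ form a basis of $K^{n\times n}$, and
$$\langle\cG_\ell(u,v)\rangle_K=\langle E_{i,i+j}\mid i\in\Z/n\Z,\ j\in J\rangle_K.$$
In particular $\dim_k\cG_\ell(u,v)=\ell n$.
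\end{itemize}
\end{lemma}

\begin{proof}
The code consists of the sums of the matrices
\begin{equation}\label{gen}
\Trace\bigl(\alpha u(v^{[j]})^{\tr}\bigr)=\sum_{i\in\Z/n\Z}\alpha^{[i]}E_{i,i+j}
\qquad(\alpha\in K,\ j\in J).
\end{equation}
(i) For $X,Y\in\GL_n(k)$ we have $X\cG_\ell(u,v)Y^{\tr}=\cG_\ell(Xu,Yv)$, so the
codes $\cG_\ell(u',v')$ form one proper equivalence class. Every
$\sigma\in\Aut(k)$ extends to an automorphism of $K$. This commutes with the
Frobenius map, so it takes the code to $\cG_\ell(u^\sigma,v^\sigma)$. Finally,
$\Trace$ is invariant under the Frobenius map, so the transpose of \eqref{gen}
equals $\Trace\bigl(\alpha^{[h]}v^{[\ell-1]}(u^{[h]})^{\tr}\bigr)$ with
$h=\ell-1-j$. As $j$ runs through $J$ so does $h$, and hence
\begin{equation}\label{transp}
\cG_\ell(u,v)^{\tr}=\cG_\ell(v^{[\ell-1]},u).
\end{equation}
(ii) By Lemma \ref{moore} the $u^{[i]}$ and the $v^{[j]}$ are two bases of
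$K^n$, so the $E_{i,j}$ are a basis of $K^{n\times n}$. Equation \eqref{gen}
gives the inclusion $\subseteq$. For the other inclusion fix $j\in J$ and let
$\alpha$ run through the entries of $u$. The resulting $n$ equations \eqref{gen}
have the invertible coefficient matrix $M_u$, so they can be solved for the
$E_{i,i+j}$. The dimension follows, as it is unchanged by extension of scalars.
\end{proof}

\section{A criterion for self-duality.}\label{CRIT}

\begin{definition}
For $u\in\cB$ let $S(u):=\{r\in\Z/n\Z\mid u\cdot u^{[r]}\neq0\}$.
\end{definition}

The set $S(u)$ is not empty, because $u\neq0$ and the $u^{[r]}$ span $K^n$.
Moreover
\begin{equation}\label{shift}
u^{[i]}\cdot u^{[i']}=(u\cdot u^{[i'-i]})^{[i]}
\end{equation}
is non-zero if and only if $i'-i\in S(u)$. The left hand side is symmetric in
$i$ and $i'$, so $S(u)=-S(u)$.

\begin{prop}\label{crit}
Let $n=2\ell$ and $u,v\in\cB$. Then $\cG_\ell(u,v)$ is self-dual if and only if
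one of the sets $S(u)$, $S(v)$ is $\{0\}$ and the other is $\{\ell\}$.
\end{prop}

\begin{proof}
The code has dimension $n^2/2$. So it is self-dual if and only if the inner
product, extended $K$-bilinearly, vanishes on its $K$-span. For the spanning
matrices of Lemma \ref{span} (ii) we have
$$(E_{i,i+j},E_{i',i'+j'})=\bigl(u^{[i]}\cdot u^{[i']}\bigr)
\bigl(v^{[i+j]}\cdot v^{[i'+j']}\bigr).$$
With $r=i'-i$, this is non-zero exactly when $r\in S(u)$ and $r+(j'-j)\in S(v)$.
Here $r$ is arbitrary, and for $j,j'\in J$ the difference $j'-j$ takes every
value modulo $2\ell$ except $\ell$. Therefore the code is self-dual if and only
if
$$s-r=\ell\quad\mbox{for all }r\in S(u)\mbox{ and }s\in S(v).$$
As both sets are non-empty, this means that $S(u)=\{r\}$ and $S(v)=\{r+\ell\}$
for some $r$. Then $S(u)=-S(u)$ forces $r\in\{0,\ell\}$.
\end{proof}

\section{Existence of self-dual Gabidulin codes.}\label{SD}

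If $q\equiv3\pmod4$, we fix $a,b\in k$ with
$$a^2+b^2=-1.$$
They exist because $a^2$ and $-1-b^2$ each take $(q+1)/2$ values, and $b\neq0$
because $-1$ is not a square in $k$.

\begin{lemma}\label{sdb}
Let $q\equiv3\pmod4$, let $\ell$ be odd and $F:=\F_{q^\ell}$. There is a
$k$-basis $w\in F^\ell$ of $F$ such that $w\cdot w^{[r]}=0$ whenever
$\ell\nmid r$.
\end{lemma}

\begin{proof}
For any basis $w$ of $F/k$, with $\ell\times\ell$ Moore matrix $M_w$, the
symmetric bilinear form $\Trace_{F/k}(xy)$ has Gram matrix $M_wM_w^{\tr}$. Lemma
\ref{moore}, applied to $F$, gives $\det(M_w)\in k^\times$, so the Gram
determinant is a non-zero square in $k$. Take an orthogonal basis. Since
$k^\times=\pm(k^\times)^2$, we can scale it so that the diagonal entries of the
Gram matrix are $\pm1$. The number of entries $-1$ is then even. Group the
corresponding basis elements in pairs, and replace each pair $x,y$ by
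$ax+by,\ bx-ay$. The new basis $w$ satisfies $M_wM_w^{\tr}=I_\ell$. Hence also
$M_w^{\tr}M_w=I_\ell$, and the first row of this equation is the claim.
\end{proof}

\begin{theorem}[Nebe and Willems]\label{main}
Let $q$ be any prime power. A Gabidulin code of dimension $\ell n$ in
$\F_q^{n\times n}$ is equivalent to a self-dual code if and only if
$$\ell=n/2,\qquad n\equiv2\pmod4\qquad\mbox{and}\qquad q\equiv3\pmod4.$$
In this case the equivalence can be chosen to be proper.
\end{theorem}

\begin{proof}
A self-dual code has dimension $n^2/2$, so we may assume that $n=2\ell$. By
Lemma \ref{span} (i) and Proposition \ref{crit} we have to show that there are
$u,v\in\cB$ with $S(u)=\{0\}$ and $S(v)=\{\ell\}$ if and only if $\ell$ is odd
and $q\equiv3\pmod4$.
\\[1ex]
Suppose that $S(v)=\{\ell\}$. Then $v\cdot v=0$. In characteristic $2$ this
would give $(v_1+\ldots+v_n)^2=0$, contradicting $v\in\cB$. So $q$ is odd. Put
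$\gamma:=v\cdot v^{[\ell]}\neq0$. By \eqref{shift}
$$M_v^{\tr}M_v=\begin{pmatrix}0&D\\D&0\end{pmatrix}\quad\mbox{with }
D=\diag(\gamma,\gamma^{[1]},\ldots,\gamma^{[\ell-1]}).$$
Since $\gamma^{[\ell]}=\gamma$, the Frobenius map fixes $\det(D)$. Taking
determinants and using Lemma \ref{moore}, we see that
$\delta:=\det(M_v)/\det(D)$ satisfies
$$\delta^2=(-1)^\ell\quad\mbox{and}\quad\delta^{[1]}=-\delta\neq\delta.$$
Thus the square roots of $(-1)^\ell$ do not lie in $k$. So $\ell$ is odd and
$q\equiv3\pmod4$.
\\[1ex]
Conversely let $\ell$ be odd and $q\equiv3\pmod4$. Choose
$\iota\in\F_{q^2}\subseteq K$ with $\iota^2=-1$ and put $\zeta:=a+b\iota$. Then
$\iota^{[\ell]}=\iota^{[1]}=-\iota$, so neither $\iota$ nor $\zeta$ lies in
$F=\F_{q^\ell}$. With $w$ from Lemma \ref{sdb}, the vectors
$$u:=\begin{pmatrix}w\\\zeta w\end{pmatrix},\qquad
v:=\begin{pmatrix}w\\\iota w\end{pmatrix}$$
therefore belong to $\cB$, and
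$$u\cdot u^{[r]}=(1+\zeta\zeta^{[r]})(w\cdot w^{[r]}),\qquad
v\cdot v^{[r]}=(1+\iota\iota^{[r]})(w\cdot w^{[r]}).$$
Both vanish for $r\notin\{0,\ell\}$. The first also vanishes for $r=\ell$, as
$\zeta\zeta^{[\ell]}=a^2+b^2=-1$, and the second for $r=0$, as $\iota^2=-1$.
Since $S(u)$ and $S(v)$ are not empty, $S(u)=\{0\}$ and $S(v)=\{\ell\}$.
\end{proof}

\begin{rem}
One may read $\alpha^{[i]}$ as $\theta^i(\alpha)$ throughout, where $\theta$ is
any generator of $\Gal(K/k)$. This only permutes the columns of the Moore
matrices, so they remain invertible, and no other argument changes. Hence the
proof also covers generalized Gabidulin codes, for which the theorem is due to
\cite{OOW}.
\end{rem}

\section{The automorphism group.}\label{AUT}

Lemma \ref{span} also tells us when two pairs of bases give the same code.

\begin{prop}\label{same}
Let $0<\ell<n$ and $u,v,u',v'\in\cB$. Then $\cG_\ell(u',v')=\cG_\ell(u,v)$ if and
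only if $(u',v')$ lies in
$$P:=\{(\alpha u^{[i]},\beta v^{[i]})\mid\alpha,\beta\in K^\times,\ i\in\Z/n\Z\}.$$
\end{prop}

\begin{proof}
If $(u',v')\in P$, then the two codes have the same $K$-span by Lemma
\ref{span} (ii). Intersecting it with $k^{n\times n}$ shows that they are equal.
Conversely suppose that they are equal, and write $u'=\sum_r\alpha_ru^{[r]}$ and
$v'=\sum_s\beta_sv^{[s]}$ with $\alpha_r,\beta_s\in K$. For all $j\in J$ the
matrix
$$u'\bigl((v')^{[j]}\bigr)^{\tr}=\sum_{r,s}\alpha_r\beta_s^{[j]}E_{r,s+j}$$
lies in the $K$-span of $\cG_\ell(u,v)$. So $\alpha_r\beta_s\neq0$ implies
$(s-r)+J\subseteq J$, and hence $(s-r)+J=J$. As $0$ is the only $j\in J$ with
$j-1\notin J$, this gives $s=r$. Since $u'$ and $v'$ are non-zero, each of the
two sums has exactly one non-zero term, and the two indices agree.
\end{proof}

\begin{cor}[\cite{NW}, \cite{Sheekey}]
For $0<\ell<n$ the $k$-linear equivalences that fix $\cG_\ell(u,v)$ are the maps
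\begin{align*}
C&\mapsto XCY^{\tr}&&\mbox{with }(Xu,Yv)\in P,\\
C&\mapsto XC^{\tr}Y^{\tr}&&\mbox{with }(Xv^{[\ell-1]},Yu)\in P,
\end{align*}
where $X,Y\in\GL_n(k)$. They form a group of order $2n(q^n-1)^2/(q-1)$.
\end{cor}

\begin{proof}
The description follows from Proposition \ref{same} and \eqref{transp}. In each
of the two lines there are $|P|=n(q^n-1)^2$ pairs $(X,Y)$, and the pairs that
give the same map as $(X,Y)$ are $(\lambda X,\lambda^{-1}Y)$ with
$\lambda\in k^\times$. As $n\geq2$, no map is of both types.
\end{proof}

\end{document}
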